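\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the number of Darboux balls in a symplectic atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudyak and Schlenk asked whether the number of Darboux balls needed to cover a closed symplectic manifold is determined by volume and smooth topology. We show that it is for every four-manifold, and for every simply connected manifold of any dimension. The proof rests on a way of drawing part of a hypersurface through a thin tube, using a family of translations of reduced spaces.
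\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A \emph{Darboux ball} in $M$ is the image of a symplectic embedding of an open round ball in $\R^{2n}$. We write $S(M,\omega)$ for the least number of Darboux balls that cover $M$.

Two lower bounds are immediate. The first is the least number $B(M)$ of open sets diffeomorphic to $\R^{2n}$ that cover $M$. Since $[\omega]^n\neq0$, we have $B(M)\ge n+1$. For the second, let $v$ be the supremum of the volumes of Darboux balls in $M$. The sets in an open cover must overlap, so we need at least
\[ \Gamma(M,\omega)=\lfloor \vol(M)/v\rfloor+1 \]
balls. Put $\lambda(M,\omega)=\max\{B(M),\Gamma(M,\omega)\}$.

\begin{theorem}[\cite{rs}]\label{rs}
We have $\lambda(M,\omega)\le S(M,\omega)\le\max\{\lambda(M,\omega),2n+1\}$.
\end{theorem}

Rudyak and Schlenk asked whether $S=\lambda$ always holds; see also \cite[Sec.~5.3]{survey} for the covering problem. Their theorem leaves the range $n+1\le\lambda\le 2n$, where, as far as we know, equality has been established only for surfaces and in particular examples. The analogous problem of packing by balls does have symplectic obstructions, beginning with Gromov's two ball theorem \cite{gromov}; see \cite{oai} for its recent solution in a ball of dimension at least six. Our main result shows that, in many cases, covering has no further obstruction.

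\begin{theorem}\label{answer}
Let $2n\ge4$. Then $S(M,\omega)=\lambda(M,\omega)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is four-dimensional;
\item[(b)] $\pi_1(M)$ is trivial or free, and then $S=\max\{n+1,\Gamma\}$;
\item[(c)] $\lambda(M,\omega)\ge 2n$;
\item[(d)] $M$ is diffeomorphic to the product of a torus $T^{2l}$ and a closed simply connected symplectic manifold.
\end{enumerate}
\end{theorem}

For example, a product of two spheres of areas $1$ and $a\ge1$ has $S=\lfloor 2a\rfloor+1$. Theorem~\ref{rs} gives this only for $a\ge2$. A K3 surface with a K\"ahler form contains Darboux balls of almost full volume \cite{ev}, and so has $S=3$.

We deduce Theorem~\ref{answer} from a statement in which the shape of the covering sets plays no role. Following Fox \cite{fox}, let $m(M)$ be the least $m$ such that $M$ is covered by $m+1$ open sets in each of which every loop is contractible in $M$. Thus $m(M)=0$ when $M$ is simply connected.

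\begin{theorem}\label{main}
Let $2n\ge4$ and $k\ge n+1+\lfloor m(M)/2\rfloor$. Let $U_1,\dots,U_k$ be nonempty connected open subsets of $M$ with $\sum\vol(U_i)>\vol(M)$. Then there are Hamiltonian diffeomorphisms $\phi_1,\dots,\phi_k$ such that
\[ M=\phi_1(U_1)\cup\dots\cup\phi_k(U_k). \]
\end{theorem}

\begin{remark}
Since $M$ contains symplectic ellipsoids of almost full volume \cite[Sec.~1.3.2]{book}, every simply connected $M$ is a union of $n+1$ symplectic ellipsoids. We do not decide whether $S=\lambda$ when $\lambda<n+1+\lfloor m(M)/2\rfloor$. This can only happen when $2n\ge6$ and $\pi_1(M)$ is not free.
\end{remark}

Here is how Theorem~\ref{answer} follows.

\begin{proof}[Proof of Theorem~\ref{answer}]
Since $\lambda\ge\Gamma$, some Darboux ball $U$ satisfies $\lambda\vol(U)>\vol(M)$. By Theorem~\ref{main} it is enough to check that $\lambda\ge n+1+\lfloor m/2\rfloor$, where $m=m(M)$.

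Clearly $m\le B(M)-1$. Also $m\le d$ whenever there is a $\pi_1$-injective map from $M$ to a $d$-dimensional simplicial complex, because such a complex is covered by $d+1$ open sets with contractible components. In particular $m\le2n$.

In case (b) we have $m\le1$, and the same argument applies with $\max\{n+1,\Gamma\}$ in place of $\lambda$. In case (c), either $\lambda\ge2n+1$, or $\lambda=2n$ and $m\le2n-1$. In case (d) we have $m\le2l$, while cup length gives $B(M)\ge n+l+1$.

In case (a), only $\lambda=3$ is not covered by (c). Then $M$ is covered by three contractible open sets. By a theorem of Dranishnikov, Katz and Rudyak \cite{dkr}, a closed connected manifold of dimension at least three with such a cover has free fundamental group. So (b) applies.
\end{proof}

The proof of Theorem~\ref{rs} uses $2n+1$ families of disjoint small cubes, one for each dimension from $0$ to $2n$. To get down to $n+1$ sets, each set must handle two dimensions at once. It must therefore contain not only cubes, but also the passages that join them. Our new ingredient, Proposition~\ref{funnel}, draws such a passage through an arbitrarily thin tube, after a set of codimension two has been left to the other covering sets.

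The construction comes from the idea with which Cristofaro-Gardiner and Hind \cite[Sec.~2.1]{cgh}, following Buse and Hind \cite{bh}, embedded $L$-shaped domains into cylinders. They prescribe a Hamiltonian diffeomorphism on each reduced space of a group action and lift the whole family. Their target is invariant, so the drift of the lift along the orbits does not matter. For us the drift is what keeps different strands apart, much as in the symplectic folding of Lalonde and McDuff \cite{lm}.

Several other ideas are borrowed. The transport of cubes goes back to Katok \cite{katok} and is also the basis of \cite{rs}. Our lemma on arcs is a simple case of Gromov's $h$-principle for isotropic embeddings \cite{pdr}. The general scheme is that of engulfing, used by Singhof \cite{singhof} to compute $B(M)$, and our thin sets are modelled on N\"obeling spaces. The number $n+1+\lfloor m/2\rfloor$ mirrors Dranishnikov's bound for the Lusternik--Schnirelmann category \cite{dr}. That removing a set of codimension two can destroy symplectic rigidity is known from \cite{hho,os}.

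\section{Construction of the isotopies}

In this section we deal with a single open set $U$. Section~\ref{two1} constructs the funnel, and Section~\ref{two2} explains how to move cubes. Section~\ref{two3} combines the two to move thin subsets of a hypersurface into $U$. From now on $2n\ge4$.

We write Darboux coordinates as $(t,s,w)\in\R\times\R\times\R^{2n-2}$, with
\[ \omega=dt\wedge ds+dw_1\wedge dw_2+\dots+dw_{2n-3}\wedge dw_{2n-2}. \]
Our signs are such that a Hamiltonian $H$ gives $\dot t=\partial_sH$ and $\dot s=-\partial_tH$.

\subsection{Translations of reduced spaces and a funnel}\label{two1}

The function $t$ generates translation in $s$, and each of its reduced spaces is $\R^{2n-2}$. A family of functions $h_t$ on these spaces lifts to the function $H(t,s,w)=h_t(w)$. The flow of $H$ preserves $t$ and covers the flow of $h_t$, with drift $\dot s=-\partial_th_t$. We need the following case. Let $x$ be one of the $w_a$, and let $y$ be the conjugate coordinate, with its sign chosen so that $dx\wedge dy$ is a term of $\omega$.

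\begin{lemma}\label{lift}
The time $\tau$ flow of $H=c(t)(y-q)-F(t)$ is given by
\[ x\mapsto x+\tau c(t),\qquad s\mapsto s+\tau\big(F'(t)-c'(t)(y-q)\big), \]
with all other coordinates unchanged.
\end{lemma}

\begin{proof}
The coordinates $t$ and $y$ are conserved, so $\dot x=c(t)$ and $\dot s=-\partial_tH$ are constant along trajectories.
\end{proof}

Given $L,\eta>0$ and $0<\epsilon'<\epsilon$, consider the box
\[ \cB=\{|t|<\epsilon,\ |s|<\eta,\ |w_a|<L\text{ for all }a\}. \]
Its \emph{axis} is the arc $\{|t|\le\epsilon,\ s=0,\ w=0\}$.

\begin{proposition}\label{funnel}
Let $X$ be a compact subset of $\{|t|\le\epsilon,\ s=0,\ |w_a|<L\text{ for all }a\}$. Suppose that no $w_a$ takes a rational value on $X\cap\{t=0\}$. Then for every neighborhood $W$ of the axis, a Hamiltonian isotopy with compact support in $\cB$ moves $X$ into $W\cup\{|t|\ge\epsilon'\}$.
\end{proposition}

\begin{proof}
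Fix $\epsilon>\epsilon_0>\epsilon_1>\dots>\epsilon_{2n-2}=\epsilon'$ and put $J_a=[-\epsilon_a,\epsilon_a]$. Let $\rho>0$ be a small rational number, and let $G$ be the set where some $w_a$ lies in $\rho(\Z+\frac12)$. Put
\[ \mu_a=\rho^{4n-3-2a},\qquad \delta_a=2L(\mu_1+\dots+\mu_a),\qquad\delta_0=0. \]
For small $\rho$ we have $\mu_a\le\rho$, $\delta_a=O(\rho)$ and $2\delta_{a-1}<\rho\mu_a$.

We will move $X$ in stages, keeping the name $X$ for its image. After stage $a$ we will have
\begin{equation}\label{stage}
X\cap\{t\in J_a\}\subset J_a\times S_a.
\end{equation}
Here $S_a$ is a compact subset of $(s,w)$-space that misses $G$, and on which $|s|\le\delta_a$, $|w_b|<L$ for all $b$, and $|w_b|<\rho/2$ for $b\le a$. For $a=2n-2$ and $\rho$ small, this proves the proposition.

{\bf Step 1.} We arrange \eqref{stage} for $a=0$. As $X\cap\{t=0\}$ misses $G$, so does $X\cap\{|t|\le r\}$ for some $r>0$. Let $S_0$ be the projection of the latter set to $(s,w)$-space. Choose a vector field $u(t)\partial_t$ with compact support in $(-\epsilon,\epsilon)$ whose time one flow stretches $[-r,r]$ over $J_0$. Let $\chi(s,w)$ be a cutoff function in the cross-section of $\cB$ that equals $1$ near the projection of $X$. Along $\{s=0\}$ the Hamiltonian vector field of $s\,u(t)\chi$ is $u\chi\,\partial_t$, so its time one flow does what we want.

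{\bf Step 2.} We pass from $a-1$ to $a$. Put $x=w_a$ and let $y$ be as above. Since $S_{a-1}$ misses $G$, it is the disjoint union of the compact sets
\[ S_{p,q}=S_{a-1}\cap\{|x-p|<\rho/2,\ |y-q|<\rho/2\},\qquad p,q\in\rho\Z, \]
and only $|p|\le2L$ occurs. We call the sets $J_{a-1}\times S_{p,q}$ \emph{strands}.

Choose functions $\beta,f_0,f_1$ with compact support in $\Int J_{a-1}$, independent of $\rho$, as follows. The function $\beta$ has values in $[0,1]$ and equals $1$ near $J_a$. The functions $f_0$ and $f_1$ have integral zero. On $\supp\beta$ we have $f_0=1$ and $f_1\ge|\beta'|$, and on $J_a$ we have $f_1=0$. Put $f=\mu_af_0+\rho f_1$, and let $F$ be its compactly supported primitive.

Move the strand with label $(p,q)$ first by the flow of $-pF(t)$, and then by the flow of $-p\beta(t)(y-q)$, each for time one. The first flow changes only $s$. By Lemma~\ref{lift}, at time $\tau$ of the second flow the total motion is
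\begin{equation}\label{motion}
x\mapsto x-\tau p\beta(t),\qquad s\mapsto s+p\big(f(t)+\tau\beta'(t)(y-q)\big).
\end{equation}

{\bf Claim.} At all times the strands are pairwise disjoint and lie in $\cB$.

During the first flow they are separated by $x$ or $y$. Suppose that two points of different strands collide during the second. They have the same $t$ and $y$, so their labels are $(p,q)$ and $(p',q)$ with $p\ne p'$. If $\beta(t)=0$, they are still separated by $x$. Otherwise
\[ f(t)+\tau\beta'(t)(y-q)\ge\mu_a, \]
so their initial $s$ coordinates differ by at least $\rho\mu_a>2\delta_{a-1}$, which is impossible. Finally, $s$ remains $O(\rho)$, and the coordinate $x$ stays between its initial value and a value in $(-\rho/2,\rho/2)$. This proves the claim.

By the claim we can multiply our Hamiltonians by time dependent cutoff functions that equal $1$ near the moving strands and have disjoint compact supports in $\cB$. The sum generates an isotopy that moves each strand as described and fixes all points with $t\notin J_{a-1}$. Over $J_a$, the map \eqref{motion} with $\tau=1$ is the translation $x\mapsto x-p$, $s\mapsto s+p\mu_a$. Let $S_a$ be the union of the corresponding translates of the $S_{p,q}$. Then \eqref{stage} holds.
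\end{proof}

\subsection{Moving cubes}\label{two2}

We use two standard facts.
\begin{enumerate}
\item[(i)] A translation of a compact set along a segment in a Darboux chart is realized by a Hamiltonian isotopy supported in any neighborhood of the set swept out.
\item[(ii)] Let $N\subset M$ be open and connected, and let two points of $N$ be given, each with a Darboux chart. Then a Hamiltonian isotopy with compact support in $N$ takes the first point to the second, by a map that near the first point is a translation when read in these charts.
\end{enumerate}

A \emph{porch} of a closed coordinate cube $D=\prod[a_i,b_i]$ is a thin box $(b_1,b_1+\kappa)\times\prod_{i>1}(a_i,b_i)$. Given a grid of mesh less than $\kappa$, we call its open cubes that lie in $D$ \emph{slots}. By (i), the slots can be filled with compact sets arriving one at a time in the porch, in order of increasing first coordinate, without disturbing those already placed. They can be emptied in the reverse order.

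Fix a finite Darboux atlas of $M$. A compact set is called \emph{dust} if, in every chart of the atlas, none of the coordinates takes a rational value on it.

\begin{lemma}\label{dust}
Let $N\subset M$ be open and connected, let $U\subset N$ be open, and let $X\subset N$ be dust with $\vol(X)<\vol(U)$. Then a Hamiltonian isotopy with compact support in $N$ moves $X$ into $U$.
\end{lemma}

\begin{proof}
Choose an open set $U_0$ with compact closure in $U$ and $\vol(U_0)>\vol(X)$. The boundary of a rational cube misses $X$, so $X$ is a finite disjoint union of compact sets, each inside one chart. Cover each of these by the cubes of a fine rational grid that meet it, and shrink the cubes slightly. We obtain disjoint closed cubes $D_\alpha\subset N$ whose interiors cover $X$ and whose total volume is less than $\vol(U_0)$. We may assume that each either lies in $U$ or misses $U_0$.

The cubes lying in $U$ will stay fixed. The others, which we call sources, have total volume less than that of $U_0\setminus\bigcup D_\alpha$. In this open set choose finitely many disjoint closed cubes, the targets, with larger total volume than the sources. Give all sources and targets disjoint porches in the complement $N'$ of all the cubes in $N$. The set $N'$ is connected. For each source and each target, use (ii) to fix an isotopy supported in $N'$ that carries a small open subset of the first porch into the second by a translation.

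Now take grids of a common small rational mesh. The part of $X$ in the sources is a union of compact sets, one in each of certain slots, and the targets have more slots than the sources. Take these sets out one at a time, carry each by one of the fixed isotopies, and place it in a target.
\end{proof}

\subsection{Capturing thin sets}\label{two3}

Let $\Pi:\widetilde M\to M$ be the universal cover. Fix a nonempty connected open set $U\subset M$ and a component $\widetilde U$ of $\Pi^{-1}(U)$. Fix also an open set $V\subset M$ with a continuous section $\sigma:V\to\widetilde M$. If $M$ is simply connected, one can take $V=M$ and ignore all lifts.

We say that $C\subset V$ is \emph{captured} if the lift of some Hamiltonian isotopy of $M$ moves $\sigma(C)$ into $\widetilde U$. A captured compact set has a captured neighborhood. A set is captured if a Hamiltonian isotopy with compact support in $V$ moves it into a captured set. Moving $U$ and $\widetilde U$ by a Hamiltonian isotopy does not change which sets are captured. So, given one captured set $C$, we may always assume that $\sigma(C)\subset\widetilde U$.

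A \emph{handlebody} is a closed smooth regular neighborhood of a finite graph in $M$, possibly disconnected or empty. As $2n\ge4$, general position shows that removing a handlebody from a connected open set containing it changes neither connectedness nor the fundamental group.

\begin{lemma}\label{arcs}
Let $A\subset V$ be a captured handlebody. Let $\gamma\subset V$ be either a point, or a finite union of disjoint embedded compact arcs with endpoints in $\Int A$. Then $A\cup\gamma$ is captured.
\end{lemma}

\begin{proof}
Assume $\sigma(A)\subset\widetilde U$. The set $\Pi^{-1}(M\setminus A)$ is connected and simply connected, and it meets $\widetilde U$ in a nonempty connected set. A point outside $A$ can be moved along any path in $M\setminus A$ by a Hamiltonian isotopy supported there, which settles the first case.

In the second case, enlarge $A$ slightly so that $\partial A$ is transverse to $\gamma$. Then $\gamma\setminus\Int A$ consists of finitely many arcs whose lifts have both ends in $\widetilde U$. Keeping short terminal segments fixed, we can homotope these arcs within $M\setminus A$ into $U$. Since $2n\ge4$, a generic such homotopy is an isotopy $\gamma_\tau$.

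We modify the isotopy so that, at every time, each arc has swept out total symplectic area zero. For each arc choose a small Darboux ball in $U\setminus A$ that meets every $\gamma_\tau$ in the same piece of a fixed terminal segment. We may take this piece to lie on the $t$-axis. Replace it by the graph
\[ w_1=b(t)\cos\nu t,\qquad w_2=\kappa\,b(t)\sin\nu t, \]
where $b$ is a small nonzero bump function and the remaining coordinates vanish. The linear isotopy from the axis to the graph with $\kappa=0$ lies in an isotropic plane, so it sweeps out no area. On the graph,
\[ \int w_1\,dw_2=\kappa\Big(\frac\nu2\int b^2\,dt+O(1)\Big)\qquad\text{as }\nu\to\infty. \]
For large $\nu$ we can thus choose a small smooth function $\kappa(\tau)$, with $\kappa(0)=0$, that cancels the area swept out by the arc.

For the modified isotopy, the one-form $\omega(\partial_\tau\gamma_\tau,\cdot)$ restricts on each arc to the differential of a function vanishing near both ends. Extend this function to one with compact support in $M\setminus A$ whose differential along $\gamma_\tau$ is the given one-form. The resulting Hamiltonian isotopy fixes $A$ and moves the arcs into $U$. The final lifted arcs are connected and have their ends in $\widetilde U$, so they lie in $\widetilde U$.
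\end{proof}

A compact set $X\subset V$ is \emph{thin} if there is a Darboux chart, with connected domain in $V$, in which $X$ lies in the hyperplane $\{s=0\}$ and misses every codimension two affine subspace of this hyperplane that is defined over $\Q$. In particular $X$ is nowhere dense in the hyperplane, so removing it disconnects no connected open subset of $M$. Distances below are measured in the chart, and the constants in $O(\ell)$ do not depend on $\ell$.

\begin{lemma}\label{handle}
If $A$ is a handlebody and $X$ is thin, then every neighborhood of $A\cup X$ contains a handlebody with $A\cup X$ in its interior.
\end{lemma}

\begin{proof}
Let $A^+$ be a slightly larger handlebody, and take the grid of small rational mesh $\ell$ in the coordinates $(t,w)$. Let $K$ be the part of the dual graph lying in the closed grid cubes that meet $X$. After perturbing $A^+$ to be transverse to $K$, we can add a thin neighborhood of $K$ to it to obtain a handlebody $A'$.

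Consider the vector field $\sum\sin(2\pi u/\ell)\,\partial_u$, where $u$ runs over $t,w_1,\dots,w_{2n-2}$. Cut it off outside a small neighborhood of the cubes that meet $X$. Its flow moves every point by $O(\ell)$ for all time. At each point of $X$ at most one of the coordinates $u$ lies in $\ell\Z$. By compactness, the flow $\theta$ for a sufficiently long time maps $X$ into $\Int A'$. For small $\ell$, the handlebody $\theta^{-1}(A')$ is as required.
\end{proof}

\begin{lemma}\label{pieces}
Let $A\subset V$ be a captured handlebody, let $X$ be thin, and let $C>0$. The following holds for all sufficiently small $\ell$. Suppose that the $Q_j$ are at most $C\ell^{1-2n}$ disjoint compact subsets of $\{s=0\}$, each lying in a ball of radius $C\ell$ centered on $X$. Then $A\cup\bigcup Q_j$ is captured.
\end{lemma}

\begin{proof}
Let $V_0$ be the component of $V$ containing the chart. By Lemma~\ref{arcs}, we may assume that the open set $U^*=\sigma^{-1}(\widetilde U)$ contains $A$ and meets $V_0\setminus A$. Choose a slightly larger handlebody $A^+\subset U^*$. Choose a Darboux cube $D$ and a porch with closures in $(U^*\cap V_0)\setminus(A^+\cup X)$. The set
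\[ N=V_0\setminus(A\cup D\cup X) \]
is connected. Put $X'=X\setminus\Int A^+$, and fix $h>0$ such that $X'+[0,h]\partial_s$ lies in the chart and misses $A\cup D$.

The compact set $X'+h\partial_s$ lies in $N$. By (ii), it is covered by finitely many open sets, each of which is carried into the porch, by a translation, under an isotopy with compact support in $N$. Fix these isotopies. For small $\ell$ their supports miss all the $Q_j$, and so do $D$ and its porch.

The $Q_j$ contained in $A^+$ will stay fixed. For small $\ell$ the others are as close as we like to $X'$, and we move them one at a time. First translate $Q_j$ by $h\partial_s$. The set swept out misses $A\cup D$ and meets $\{s=0\}$ only in $Q_j$. Next carry it to the porch by one of the fixed isotopies. Finally place it in a slot of side $3C\ell$. The number of slots grows like $\ell^{-2n}$, so there are enough. All these isotopies have compact support in $V\setminus A$, and together they move $A\cup\bigcup Q_j$ into $U^*$.
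\end{proof}

\begin{proposition}\label{thin}
If $A\subset V$ is a captured handlebody and $X$ is thin, then $A\cup X$ is captured.
\end{proposition}

\begin{proof}
Choose a captured handlebody $A_1$ with $A\subset\Int A_1$, and let $\ell$ be a small positive rational number.

{\bf Step 1.} We cover $X$ by cubes and passages. On $\{s=0\}$ use the coordinates $\xi_0=t$ and $\xi_a=t+w_a$ for $1\le a\le 2n-2$. The \emph{walls} $\{\xi_a=c\}$, $c\in\ell\Z$, cut the hyperplane into parallelepipeds, which we call cubes. The point of this choice is that every wall is transverse to $\partial_t$, and so has $w$ as a coordinate system.

Since $X$ is thin, it misses the intersection of any two walls, and no $w_b$ takes a rational value on its intersection with a wall. Hence the part of $X$ in the walls is covered by the interiors of finitely many disjoint closed $w$-cubes $P$ with rational centers. We can arrange that each $P$ meets $X$ and lies in the interior of a facet of the grid, and that $\partial P$ misses $X$.

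For sufficiently small $\epsilon>0$ the \emph{passages}
\[ T_P=P+[-\epsilon,\epsilon]\partial_t \]
are pairwise disjoint and have diameter $O(\ell)$. Moreover $T_P$ meets the walls only in $P$, and $\partial P+[-\epsilon,\epsilon]\partial_t$ misses $X$. Consider the end faces $P\pm\epsilon\partial_t$, together with the part of $X$ outside the relative interiors of the passages. This is a compact set that misses the walls. It is therefore contained in disjoint compact convex sets $Q_j$, obtained by slightly shrinking the cubes that meet $X$.

{\bf Step 2.} We put the $Q_j$ inside a captured handlebody. By Lemma~\ref{pieces}, if $\ell$ is small then $A_1\cup\bigcup Q_j$ has a captured neighborhood $W_0$. Choose disjoint open convex neighborhoods $Q_j^+\subset W_0$ of the $Q_j$, of diameter $O(\ell)$, and closed balls $b_j\subset Q_j^+\setminus\partial A_1$. Let $\theta$ be a diffeomorphism supported in $\bigcup Q_j^+$ that maps each $Q_j$ into $\Int b_j$. Then
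\[ A'=\theta^{-1}\Big(A_1\cup\bigcup b_j\Big) \]
is a handlebody in $W_0$, hence captured, and its interior contains the $Q_j$. As $\theta$ moves points by $O(\ell)$, the set $A'$ also contains $A$ and every passage that meets $A$, provided $\ell$ is small.

{\bf Step 3.} We deal with the passages that miss $A$. Suppose that $P$ lies in the wall $\{\xi_a=c\}$. Replace $t$ by $\xi_a-c$ and, if $a\geq1$, replace the coordinate $y$ conjugate to $x=w_a$ by $y-s$. Then move the center of $P$ to the origin. This is a symplectic change of coordinates, after which $T_P$ is the slice $\{s=0\}$ of the closure of a box $\cB_P$ as in Section~\ref{two1}. The set $X\cap T_P$ satisfies the hypotheses of Proposition~\ref{funnel}.

Take $\eta$ small and $\epsilon'$ close to $\epsilon$. Then the boxes lie in $V\setminus A$ and are pairwise disjoint, and each $\overline{\cB_P}\cap\{|t|\ge\epsilon'\}$ lies in $\Int A'$. By Lemma~\ref{arcs}, the union of $A'$ and the axes of the boxes has a captured neighborhood $W$.

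Apply Proposition~\ref{funnel} in every box with this $W$. The resulting isotopy moves each $X\cap\cB_P$ into $W$. It fixes $A$ and the rest of $X$, and these lie in $A'\subset W$. So $A\cup X$ is captured.
\end{proof}

\section{Construction of the covering}

We now work with several sets at once. Section~\ref{three1} shows that each additional set raises by two the dimension of what can be covered. Section~\ref{three2} uses this to prove Theorem~\ref{main}.

\subsection{Covering submanifolds}\label{three1}

A \emph{$d$-piece} is a compact subset of an embedded submanifold of $M$ of dimension at most $d$. For $d<0$ it is the empty set. Suppose that for each $i$ we are given data $U_i,\widetilde U_i,V_i,\sigma_i$ as in Section~\ref{two3}. For a set with index $i$, the word captured refers to the $i$-th data.

\begin{proposition}\label{cover}
Let $0\le r\le n$, and let $Y$ be a countable union of $(2r-1)$-pieces contained in $V_1\cap\dots\cap V_r$. For $1\le i\le r$, let $A_i\subset V_i$ be a captured handlebody and let $\Omega_i$ be an open set containing $A_i\cup Y$. Then there are increasing sequences of captured handlebodies
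\[ A_i\subset A_i^1\subset A_i^2\subset\dots\subset\Omega_i \]
such that the sets $\Int A_i^\nu$ cover $Y$.
\end{proposition}

Note that any compact subset of $\bigcup_{i,\nu}\Int A_i^\nu$ is already covered by the sets $\Int A_i^\nu$ for a single $\nu$.

\begin{proof}
We use induction on $r$, the case $r=0$ being empty. It suffices to cover a single piece by a single enlargement of each $A_i$, since we can then treat the pieces one after another. We may also subdivide the piece. So assume that $Y$ is a compact subset of a submanifold $Z$ of dimension at most $2r-1<2n$, and that $Z\subset\{s=0\}$ in a Darboux chart with connected domain in $V_r$. Here we use that every submanifold of positive codimension lies locally in a hypersurface, and that every hypersurface is locally of this form.

By Sard's theorem, after a generic translation of the coordinates $(t,w)$, every rational codimension two affine subspace $E$ of $\{s=0\}$ is transverse to $Z$ within that hyperplane. The countably many sets $Y\cap E$ are then $(2r-3)$-pieces. By induction they are covered by the interiors of increasing sequences $A_i^\nu$, $i<r$. Let $O$ be the union of these interiors.

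The compact set $X=Y\setminus O$ is thin. By Proposition~\ref{thin} and Lemma~\ref{handle}, there is a captured handlebody $A_r'\subset\Omega_r$ with $A_r\cup X$ in its interior. Then $Y\setminus\Int A_r'$ is a compact subset of $O$. It is therefore covered by the sets $\Int A_i^\nu$, $i<r$, for a single $\nu$.
\end{proof}

\subsection{Covering the manifold}\label{three2}

The fundamental group enters through the following lemma. Put $m=m(M)$.

\begin{lemma}\label{walls}
There are compact sets $H_1,\dots,H_k\subset M$ such that $\Pi$ has a continuous section over each $M\setminus H_i$, and such that for every nonempty $I\subset\{1,\dots,k\}$ the set $H_I=\bigcap_{i\in I}H_i$ is a finite union of $(2n-|I|)$-pieces, and is empty if $|I|>m$.
\end{lemma}

\begin{proof}
Let $g_0,\dots,g_m$ be a smooth partition of unity subordinate to a cover as in the definition of $m(M)$. Given weights $c_{iu}>0$, let $H_i$ be the set where $\max_u c_{iu}g_u$ is attained by at least two indices. Its complement is a disjoint union of open sets, each contained in some $\{g_u>0\}$, so the section exists.

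The set $H_I$ is a finite union of compact sets, on each of which the $i$-th maximum is attained by a fixed pair $u_i\ne v_i$ for every $i\in I$. Such a set lies in a level of the map
\[ \big(\log g_{u_i}-\log g_{v_i}\big)_{i\in I}, \]
defined where all these functions are positive. The level is $(\log c_{iv_i}-\log c_{iu_i})_{i\in I}$. By Sard's theorem, for almost all weights all these levels are regular values. The map has rank at most $m$, so its regular levels are empty when $|I|>m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We freely replace each $U_i$ by its image under a Hamiltonian diffeomorphism.

{\bf Step 1.} We distribute the volume. Partition $M$ into measurable sets $M_i$ with $\vol(M_i)<\vol(U_i)$. The rational coordinate hyperplanes of the atlas have measure zero. So for $i<k$ we can choose dust $X_i\subset M_i$ such that $M\setminus\bigcup_{i<k}X_i$ has volume less than $\vol(U_k)$. By Lemma~\ref{dust} we may assume $X_i\subset U_i$. Filling disjoint neighborhoods of the $X_i$ with small balls, we find pairwise disjoint sets $A_i\subset U_i$, $i<k$, each a finite union of disjoint closed smooth balls, such that
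\[ \vol\Big(M\setminus\bigcup_{i<k}\Int A_i\Big)<\vol(U_k). \]
Put $A_k=\emptyset$.

Take the sets $H_i$ from Lemma~\ref{walls}, with sections $\sigma_i$ over $V_i=M\setminus H_i$. Choose components $\widetilde U_i$ of $\Pi^{-1}(U_i)$, and lift each ball of $A_i$ to $\widetilde U_i$. By shrinking the balls and moving them along suitable paths, we find one smooth isotopy of $M$ whose lift takes the lifted balls of $A_i$ into $\sigma_i(V_i)$ for every $i$. Pull back all the $H_i$, $V_i$ and $\sigma_i$ by this isotopy. The conclusions of Lemma~\ref{walls} persist, and now each $A_i$ is a captured handlebody in $V_i$.

Since the $H_i$ have measure zero, there is an open set $\Omega$ with $\vol(\Omega)<\vol(U_k)$ that contains all the $H_i$ and the set $M\setminus\bigcup_{i<k}\Int A_i$.

{\bf Step 2.} We enlarge the captured handlebodies $A_i$, keeping $A_k\subset\Omega$, until their interiors cover all the $H_i$. We treat the sets $H_I$ in order of decreasing $a=|I|$, starting from $a=m$. When we reach $H_I$, every $H_J$ with $|J|>a$ is covered. So the uncovered part of $H_I$ is a finite union of $(2n-a)$-pieces, and it lies in $V_i$ for each of the $k-a$ indices $i\notin I$. Put $r=n+1-\lceil a/2\rceil$. Then
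\[ r\le n,\qquad 2r-1\ge2n-a,\qquad r+a=n+1+\lfloor a/2\rfloor\le k. \]
Thus Proposition~\ref{cover} applies to $r$ of these indices, with $\Omega_k=\Omega$ if $k$ is among them. By compactness, one enlargement of each handlebody suffices.

{\bf Step 3.} We cover the rest. The compact set $R=M\setminus\bigcup_{i\le k}\Int A_i$ lies in $\Omega$ and in every $V_i$. Let $Y$ be the intersection of $R$ with the union of $\partial A_k$ and all the rational coordinate hyperplanes of the atlas. This is a countable union of $(2n-1)$-pieces. Apply Proposition~\ref{cover} to the indices $1,\dots,n$, which do not include $k$. We obtain increasing sequences of captured handlebodies $A_i^\nu$ whose interiors have union $O\supset Y$.

The set $X=R\setminus O$ is dust and is disjoint from $A_k$. Since $A_k$ is captured, we may assume $A_k\subset U_k$. Since $A_k\cup X\subset\Omega$, we have $\vol(X)<\vol(U_k\setminus A_k)$. By Lemma~\ref{dust} with $N=M\setminus A_k$, we may assume that $U_k$ contains $A_k\cup X$.

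Now $R\setminus U_k$ is a compact subset of $O$, so it is covered by $A_1^\nu,\dots,A_n^\nu$ for some $\nu$. Therefore
\[ M=A_1^\nu\cup\dots\cup A_n^\nu\cup A_{n+1}\cup\dots\cup A_{k-1}\cup U_k. \]
Each handlebody in this union is captured, and so lies in the image of the corresponding $U_i$ under a Hamiltonian diffeomorphism.
\end{proof}

\end{document}
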